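# A Short Proof of the Minimax Eluder Regret Bound in Zero-Sum Markov Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper revisits two-player zero-sum Markov games with general function approximation. Huang, Lee, Wang and Yang showed that their algorithm ONEMG has regret $O(H\sqrt{dK\log(\mathcal N HK/p)})$ against an arbitrary opponent, where $d$ is the Minimax Eluder dimension and $\mathcal N$ is a covering number. We give a short, self-contained proof of this theorem, for the same algorithm and under the same assumptions. The main tool is a random thinning argument, which shows that the eluder dimension of points controls errors under arbitrary sequences of distributions, with no logarithmic loss. As a result, the whole proof rests on one high-probability event, and the regret decomposition has no martingale terms. The same argument covers their model-free algorithm for the coordinated setting.

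## 1 Introduction

A learner in a zero-sum Markov game must explore a large state space while an opponent influences which states it sees. The main theorem of Huang, Lee, Wang and Yang [HLWY21, Theorems 3.6 and B.1] says that optimistic least squares overcomes this obstacle whenever the Bellman residuals of the function class have small eluder dimension.

The algorithm is brief, but its analysis has several layers. Freedman's inequality is applied twice, each time with a variance estimate and a covering argument. A recursion with three martingale difference sequences then expresses the regret through errors at the visited states. Finally, these errors are summed by an imported lemma, whose own proof partitions the data into independent subsequences and sorts the errors by size. This suggests a question:

<p align="center"><i>Can the full regret bound be derived from a single concentration inequality?</i></p>

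We show that it can. Our contributions are the following.

- In the decoupled setting, we prove $\mathrm{Reg}(K)\le 10H\sqrt{d\beta K}$, where $\beta$ is the confidence radius of the algorithm. This is the main theorem of [HLWY21] with an explicit constant. The complete proof is Appendix B.2. Its only outside tools are Hoeffding's lemma, Markov's inequality and the Bellman equations.
- In the coordinated setting, the same steps give the regret bound for the model-free algorithm of [HLWY21]. This extension is not needed for the main theorem.

### 1.1 Related works

Russo and Van Roy [RVR13] introduced the eluder dimension and the counting argument that usually accompanies it. Jin, Liu and Miryoosefi [JLM21] applied it to Bellman residuals in MDPs. Their analysis is the basis of [HLWY21] and of the concurrent work [JLY21] on Markov games, and these are the proofs closest to ours. Appendix A discusses later work and credits each borrowed idea.

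### 1.2 Technical challenges

Regret is an expectation, so it is most naturally bounded by Bellman errors averaged over the state-action distribution of each episode. If the complexity measure is defined on those distributions, one can work with the averages throughout [JLM21, XFB+22]. The Minimax Eluder dimension, however, is defined on points, while the opponent chooses the distributions. The existing proof therefore passes from averages to the visited points, and martingale terms arise in that passage.

We avoid the passage altogether. After fixing the history, we draw a fresh point from the distribution of each episode and keep each point with a small probability. Deleting the points that fail the independence test leaves an eluder sequence. Markov's inequality controls the deletions, so only a bound on *expected* squared errors is needed. One exponential moment computation supplies that bound and also gives optimism.

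| | [HLWY21] and the lemma it imports | This paper |
|---|---|---|
| Constraint set | two Freedman arguments | one exponential moment bound |
| Regret decomposition | three martingale difference sequences and a further tail bound | a telescoping sum of expectations |
| Eluder dimension | partition, pigeonhole, sorting and truncation | random thinning and one integral |

## 2 Preliminaries

The game has a state space $\mathcal S$, a finite action set $\mathcal A$ for each player, horizon $H$, transition kernels $\mathbb P_h$ and deterministic rewards $r_h\in[-1,1]$. Every episode starts at $x_1$. At step $h$ and state $x$, the maximizer P1 and the minimizer P2 draw actions $a\sim\pi_h(x)$ and $b\sim\nu_h(x)$ independently. We write $z=(x,a,b)$. The expected total reward of the pair $(\pi,\nu)$ is $V^{\pi,\nu}$. The value of the game is $V^*$, and its equilibrium action-value function is $Q^*$.

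For a tuple $f=(f_1,\dots,f_H)$ of bounded functions of $z$, put $f_{H+1}=0$ and define

$$
V_h^f(x)=\max_{\mu\in\Delta(\mathcal A)}\min_{b\in\mathcal A}\mathbb E_{a\sim\mu}f_h(x,a,b),\qquad
\mathcal T_hf_{h+1}=r_h+\mathbb P_hV_{h+1}^f,\qquad
e_h^f=f_h-\mathcal T_hf_{h+1}.
$$

The policy $\pi_f$ plays a maximizing $\mu$ at each step and state. The Bellman equations of the game [Sha53] state that $Q_h^*=\mathcal T_hQ_{h+1}^*$ and $V_1^{Q^*}(x_1)=V^*$.

**Notations.** We write $[n]=\{1,\dots,n\}$, $\rho[g]=\int g\,d\rho$, and $\mathbb P_hV(z)=\mathbb E_{x'\sim\mathbb P_h(\cdot|z)}V(x')$. The covering number $\mathcal N(\mathcal F,\epsilon)$ refers to the metric $\max_h\|f_h-f'_h\|_\infty$. As in [HLWY21], the optima used by the algorithms are assumed to be attained, and all choices are measurable.

## 3 Decoupled setting

In episode $k\in[K]$ the learner selects $\pi^k$. The opponent then selects $\nu^k$, possibly using $\pi^k$ and the whole history. The learner observes $z_h^k=(x_h^k,a_h^k,b_h^k)$, $r_h^k$ and $x_{h+1}^k$ for each $h$. Its regret is

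$$
\mathrm{Reg}(K)=\sum_{k=1}^K\big(V^*-V^{\pi^k,\nu^k}\big).
$$

### 3.1 Function approximation

The learner is given a product class $\mathcal F=\mathcal F_1\times\dots\times\mathcal F_H$ of $[0,1]$-valued functions. We set $\mathcal F_{H+1}=\{0\}$.

**Assumption 3.1 (Realizability).** $Q^*\in\mathcal F$.

**Assumption 3.2 (Completeness).** $\mathcal T_h\mathcal F_{h+1}\subseteq\mathcal F_h$ for every $h\in[H]$.

In particular, $|e_h^f|\le1$ for all $f\in\mathcal F$.

**Definition 3.3 (Eluder dimension).** Let $\mathcal G$ be a class of real functions on a set $\mathcal X$. Points $z_1,\dots,z_n\in\mathcal X$ form an *$\epsilon$-eluder sequence* if for each $i$ some $g\in\mathcal G$ satisfies

$$
\sum_{j<i}g(z_j)^2\le\epsilon^2\qquad\text{and}\qquad|g(z_i)|\ge\epsilon .
$$

The dimension $\dim_{\rm E}(\mathcal G,\epsilon)$ is the greatest length of an $\epsilon'$-eluder sequence over all $\epsilon'\ge\epsilon$.

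**Definition 3.4 (Minimax Eluder dimension).**

$$
\dim_{\rm ME}(\mathcal F,\epsilon)=\max_{h\in[H]}\dim_{\rm E}\big(\{e_h^f:f\in\mathcal F\},\epsilon\big).
$$

This is the definition of [HLWY21], with Dirac measures identified with points. In regret bounds, dimensions are as usual taken to be at least one.

### 3.2 Optimistic Nash Elimination for Markov Games

Define the squared loss

$$
\mathcal E_h^k(g,f_{h+1})=\sum_{t=1}^k\big(g(z_h^t)-r_h^t-V_{h+1}^f(x_{h+1}^t)\big)^2 .
$$

**Algorithm 1 (ONEMG [HLWY21]).** Fix $\beta>0$ and let $\mathcal V^0=\mathcal F$. For $k=1,\dots,K$:

1. Choose $f^k\in\arg\max_{f\in\mathcal V^{k-1}}V_1^f(x_1)$.
2. Play $\pi^k=\pi_{f^k}$ for one episode.
3. Let $\mathcal V^k$ consist of all $f\in\mathcal F$ such that
$$
\mathcal E_h^k(f_h,f_{h+1})\le\inf_{g\in\mathcal F_h}\mathcal E_h^k(g,f_{h+1})+\beta\qquad\text{for all }h\in[H].\tag{1}
$$

### 3.3 Theoretical results

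**Theorem 3.5 (Informal statement of Theorem B.1).** *Under Assumptions 3.1 and 3.2, with probability at least $1-p$, Algorithm 1 has regret*

$$
O\Big(H\sqrt{K\,\dim_{\rm ME}(\mathcal F,K^{-1/2})\,\log\big(\mathcal N(\mathcal F,1/K)HK/p\big)}\Big).
$$

The formal statement and its proof are in Appendix B.

## 4 Coordinated setting

Here the learner controls both players and is also given a policy class $\Pi=\Pi_1\times\dots\times\Pi_H$. Following [HLWY21], best responses are taken state by state. For $\pi\in\Pi$, set

$$
U_h^{\pi,f}(x)=\min_{\nu\in\Pi}\mathbb E_{a\sim\pi_h(x),\,b\sim\nu_h(x)}f_h(x,a,b),\qquad
\mathcal T_h^\pi f_{h+1}=r_h+\mathbb P_hU_{h+1}^{\pi,f},
$$

and let $\nu_\pi^f$ play a minimizer at each step and state. The solution of $Q_h^\pi=\mathcal T_h^\pi Q_{h+1}^\pi$ is the action-value function of $\pi$ against its best response. Write $J(\pi)=U_1^{\pi,Q^\pi}(x_1)$.

**Assumption 4.1.** For all $\pi\in\Pi$ and $h\in[H]$, we have $Q^\pi\in\mathcal F$ and $\mathcal T_h^\pi\mathcal F_{h+1}\subseteq\mathcal F_h$.

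**Algorithm 2 (AOVE [HLWY21]).** Let $\mathcal V^0=\Pi\times\mathcal F$. For $k=1,\dots,K$:

1. Choose $(\pi^k,f^k)\in\mathcal V^{k-1}$ to maximize $U_1^{\pi,f}(x_1)$.
2. Choose $g^k$ to minimize $U_1^{\pi^k,g}(x_1)$ subject to $(\pi^k,g)\in\mathcal V^{k-1}$.
3. Play $\pi^k$ against $\nu^k=\nu_{\pi^k}^{g^k}$.
4. Let $\mathcal V^k$ consist of the pairs $(\pi,f)$ that satisfy (1) when $U^{\pi,f}$ replaces $V^f$ in the loss.

**Theorem 4.2 (Informal statement of Theorem C.1).** *Under Assumption 4.1, the policy regret $\sum_k(\sup_{\pi\in\Pi}J(\pi)-J(\pi^k))$ of Algorithm 2 obeys the bound of Theorem 3.5, with the covering number of $\Pi\times\mathcal F$ and the eluder dimension of the residuals $f_h-\mathcal T_h^\pi f_{h+1}$.*

## 5 Discussion

Random thinning lets the analysis stay with expectations even though the complexity measure is defined on points. In the main proof, the game enters through two facts about $V^f$: it is Lipschitz in $f$, and $\pi_f$ secures it against every reply. We do not treat the model-based result of [HLWY21], which concerns a different algorithm and complexity measure.

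## A Additional related works

Later analyses of optimistic regression in MDPs include [XFB+22, WKS24, BAR+26]. They work with expected errors, as we do, but use complexity measures defined on state-action distributions. The route through the sequential extrapolation coefficient of [XFB+22] also costs an additional logarithmic factor when converted to eluder dimension. The partition argument of [RVR13] remains the usual way to use the eluder dimension; see [BAC26, PR26] for recent instances.

Steps 1 and 2 below adapt known ideas. Exponential moment bounds for excess loss appear in [RVR13, Zha23, WKS24]. The telescoping sum goes back to [JKA+17], and the one-sided comparison with the opponent's action is from [XCWY20, HLWY21].

Step 3 uses the sample-and-delete method of probabilistic combinatorics [CS89, AS16]. Integration over the threshold appears in [LCSJ22]. The nearest relative of our inequality (6) is [FRSX20, Theorem 2.10], which bounds the disagreement coefficient of one fixed distribution by the eluder dimension. Subsampling is also used in [WSY20], inside the algorithm, to stabilize a bonus function. To our knowledge, the thinning proof of Lemma B.4 for changing distributions is new, as is its use to remove the martingale terms from the regret analysis.

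## B Proof of results in the decoupled setting

### B.1 Formal statement of Theorem 3.5

**Theorem B.1.** *Suppose Assumptions 3.1 and 3.2 hold. Let $p\in(0,1)$, $\mathcal N=\mathcal N(\mathcal F,1/K)$ and $d=\max\{1,\dim_{\rm ME}(\mathcal F,K^{-1/2})\}$. Run Algorithm 1 with any $\beta\ge\log(\mathcal NHK/p)+30$. Against any opponent, with probability at least $1-p$,*

$$
\mathrm{Reg}(K)\le10H\sqrt{d\beta K}.
$$

The radius in [HLWY21] is $\beta=C\log(\mathcal NHK/p)$ for a large constant $C$. Any $C\ge45$ meets our condition, outside the degenerate case $\mathcal NHK/p<2$, in which $H=K=1$. Substituting this radius gives their bound, with the same logarithmic factor.

### B.2 Proof of Theorem B.1

We first control the constraint set, then bound the regret by expected Bellman errors, and finally sum these errors. Let $\mathbb E_k$ denote expectation given everything determined before episode $k$ is played, including $\pi^k$ and $\nu^k$. Let $\rho_h^k$ be the corresponding conditional law of $z_h^k$.

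#### Step 1: One inequality for the constraint set

**Lemma B.2.** *With probability at least $1-p$, for all $f\in\mathcal F$, $h\in[H]$ and $k\in[K]$,*

$$
\frac13\sum_{t=1}^k\rho_h^t\big[(e_h^f)^2\big]\le\mathcal E_h^k(f_h,f_{h+1})-\mathcal E_h^k(\mathcal T_hf_{h+1},f_{h+1})+\beta.\tag{2}
$$

*Proof.* Fix $f$ and $h$. Put

$$
u_t=e_h^f(z_h^t),\qquad\eta_t=V_{h+1}^f(x_{h+1}^t)-\mathbb P_hV_{h+1}^f(z_h^t).
$$

Both lie in $[-1,1]$. Episode $t$ contributes $(u_t-\eta_t)^2-\eta_t^2$ to the difference of losses. Hence (2) says that $\sum_{t\le k}Y_t\le\beta$, where

$$
Y_t=\tfrac13\mathbb E_t[u_t^2]-u_t^2+2u_t\eta_t .
$$

Given the history up to $z_h^t$, the variable $\eta_t$ has mean zero and lies in an interval of length one. Apply Hoeffding's lemma (Lemma D.1) conditionally, and then use $e^{-s/2}\le1-s/3$ for $s\in[0,1]$:

$$
\mathbb E_t\,e^{-u_t^2+2u_t\eta_t}\le\mathbb E_t\,e^{-u_t^2/2}\le1-\tfrac13\mathbb E_t[u_t^2]\le e^{-\mathbb E_t[u_t^2]/3}.
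$$

Thus $\mathbb E_te^{Y_t}\le1$, and so $\mathbb E\exp(\sum_{t\le k}Y_t)\le1$.

Choose one member of $\mathcal F$ from each ball of a minimal $1/K$-cover. By Markov's inequality and a union bound, with probability at least $1-p$ we have $\sum_{t\le k}Y_t\le\log(\mathcal NHK/p)$ for every chosen member and all $h,k$.

Any $f\in\mathcal F$ is within $2/K$ of a chosen member. Passing to that member changes $V^f$ by at most $2/K$, and hence $u_t$ and $\eta_t$ by at most $4/K$. The products $u_t^2$ and $u_t\eta_t$ change by at most $8/K$. So $Y_t$ changes by at most $(\frac13+1+2)\cdot8/K<30/K$, and the sum by at most $30$. ∎

From now on we work on the event of Lemma B.2. It has two consequences for every $k\in[K]$.

First, apply (2) to $Q^*$ with its $h$-th component replaced by any $g\in\mathcal F_h$. This tuple belongs to the product class $\mathcal F$. The left side of (2) is nonnegative and $\mathcal T_hQ_{h+1}^*=Q_h^*$, so

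$$
\mathcal E_h^k(Q_h^*,Q_{h+1}^*)\le\mathcal E_h^k(g,Q_{h+1}^*)+\beta .
$$

Thus $Q^*$ belongs to every constraint set, and the choice of $f^k$ gives

$$
V^*\le V_1^{f^k}(x_1).\tag{3}
$$

Second, completeness allows $g=\mathcal T_hf_{h+1}$ in (1). For $f\in\mathcal V^k$, the right side of (2) is therefore at most $2\beta$. Since $f^k\in\mathcal V^{k-1}$,

$$
\sum_{t<k}\rho_h^t\big[(e_h^{f^k})^2\big]\le6\beta\qquad\text{for all }h\in[H].\tag{4}
$$

#### Step 2: Regret decomposition

**Lemma B.3.** *For every $k$,*

$$
V_1^{f^k}(x_1)-V^{\pi^k,\nu^k}\le\sum_{h=1}^H\rho_h^k\big[e_h^{f^k}\big].\tag{5}
$$

*Proof.* The max-min policy secures $V_h^{f^k}$ against every action of P2, so $\rho_h^k[f_h^k]\ge\mathbb E_kV_h^{f^k}(x_h^k)$. By the definition of $\mathcal T_h$, it follows that

$$
\rho_h^k\big[e_h^{f^k}\big]\ge\mathbb E_k\big[V_h^{f^k}(x_h^k)-r_h^k-V_{h+1}^{f^k}(x_{h+1}^k)\big].
$$

Sum over $h$. ∎

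#### Step 3: Bounding cumulative error by random thinning

The next lemma concerns fixed functions and fixed distributions. The randomness in its proof is auxiliary.

**Lemma B.4.** *Let $\mathcal G$ be a class of functions $\mathcal X\to[-1,1]$ with $\dim_{\rm E}(\mathcal G,K^{-1/2})\le d$, and let $d,B\ge1$. Suppose $g_1,\dots,g_K\in\mathcal G$ and distributions $\rho_1,\dots,\rho_K$ on $\mathcal X$ satisfy $\sum_{t<k}\rho_t[g_k^2]\le B$ for every $k$. Then*

$$
\sum_{k=1}^K\rho_k\big[|g_k|\big]\le4\sqrt{dBK}.
$$

*Proof.* Fix $\epsilon\in[K^{-1/2},1]$. Draw $Z_k\sim\rho_k$ for each $k$, and mark each index with probability $q=\epsilon^2/(2B)$, all independently. Say that $k$ *survives* if

$$
k\text{ is marked},\qquad|g_k(Z_k)|>\epsilon,\qquad\sum_{\text{marked }t<k}g_k(Z_t)^2\le\epsilon^2 .
$$

The points $Z_k$ of the survivors, taken in order, form an $\epsilon$-eluder sequence. So there are at most $d$ survivors.

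For fixed $k$, the three conditions are independent. The sum in the third has mean at most $qB=\epsilon^2/2$, so that condition holds with probability at least $1/2$ by Markov's inequality. The expected number of survivors is thus at least $\frac q2\sum_k\rho_k(|g_k|>\epsilon)$. Hence

$$
n(\epsilon):=\sum_{k=1}^K\rho_k\big(|g_k|>\epsilon\big)\le\frac{2d}{q}=\frac{4dB}{\epsilon^2}.\tag{6}
$$

This also holds for $\epsilon>1$, where $n(\epsilon)=0$, and we always have $n(\epsilon)\le K$. With $\epsilon_0=2\sqrt{dB/K}\ge K^{-1/2}$,

$$
\sum_{k=1}^K\rho_k\big[|g_k|\big]=\int_0^\infty n(\epsilon)\,d\epsilon\le K\epsilon_0+\frac{4dB}{\epsilon_0}=4\sqrt{dBK}.\qquad∎
$$

#### Step 4: Assembling the bound

Fix any history in the event of Lemma B.2. By (4), Lemma B.4 applies for each $h$ with $g_k=e_h^{f^k}$, $\rho_k=\rho_h^k$ and $B=6\beta$. Together with (3) and (5), this gives

$$
\mathrm{Reg}(K)\le\sum_{h=1}^H\sum_{k=1}^K\rho_h^k\big[|e_h^{f^k}|\big]\le4H\sqrt{6d\beta K}\le10H\sqrt{d\beta K}.
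$$

This proves Theorem B.1. ∎

## C Proof of results in the coordinated setting

### C.1 Formal statement of Theorem 4.2

Let $e_h^{\pi,f}=f_h-\mathcal T_h^\pi f_{h+1}$ and $\mathcal R_h=\{e_h^{\pi,f}:\pi\in\Pi,\ f\in\mathcal F\}$. Let $\mathcal D_h$ be the set of laws of $z_h$ under the pairs $(\pi,\nu_\pi^g)$, with $\pi\in\Pi$ and $g\in\mathcal F$. Let $\overline{\mathcal R}_h$ be the class of functions $\rho\mapsto\rho[e]$ on $\mathcal D_h$, for $e\in\mathcal R_h$. Define

$$
d'=\max\Big\{1,\ \max_h\min\big\{\dim_{\rm E}(\mathcal R_h,K^{-1/2}),\ \dim_{\rm E}(\overline{\mathcal R}_h,K^{-1/2})\big\}\Big\}.
$$

The corresponding definition in [HLWY21] lists only pairs with $\pi=\pi_f$, but the proof there applies it to the executed pairs. Our $\mathcal D_h$ includes all pairs that Algorithm 2 can execute.

Cover $\Pi$ in the pseudometric

$$
\sup_{h,\,f\in\mathcal F,\,x,\,b}\big|\mathbb E_{a\sim\pi_h(x)}f_h(x,a,b)-\mathbb E_{a\sim\pi'_h(x)}f_h(x,a,b)\big|,
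$$

and put $\mathcal N'=\mathcal N(\mathcal F,1/K)\,\mathcal N(\Pi,1/K)$.

**Theorem C.1.** *Suppose Assumption 4.1 holds and $\beta\ge\log(\mathcal N'HK/p)+60$. With probability at least $1-p$, Algorithm 2 satisfies*

$$
\sum_{k=1}^K\Big(\sup_{\pi\in\Pi}J(\pi)-J(\pi^k)\Big)\le20H\sqrt{d'\beta K}.
$$

### C.2 Proof of Theorem C.1

**Step 1: The constraint set.** Run the proof of Lemma B.2 over pairs $(\pi,f)$, with $U^{\pi,f}$ and $\mathcal T_h^\pi$ in place of $V^f$ and $\mathcal T_h$. The only change is in the covering step: $U^{\pi,f}$ moves by at most $4/K$, so $60$ replaces $30$.

The two deductions after that lemma now show that $(\pi,Q^\pi)$ lies in every constraint set for every $\pi\in\Pi$, and that (4) holds for both $e_h^{\pi^k,f^k}$ and $e_h^{\pi^k,g^k}$. By the choice of $\pi^k$, $f^k$ and $g^k$,

$$
\sup_{\pi\in\Pi} J(\pi)-J(\pi^k)\le U_1^{\pi^k,f^k}(x_1)-U_1^{\pi^k,g^k}(x_1).
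$$

**Step 2: Regret decomposition.** The mixed action $\nu_h^k(x)$ is feasible in the minimum defining $U_h^{\pi^k,f^k}(x)$, and it attains the minimum defining $U_h^{\pi^k,g^k}(x)$. So the computation in Lemma B.3 gives an inequality for $f^k$ and an equality for $g^k$. Subtracting them,

$$
U_1^{\pi^k,f^k}(x_1)-U_1^{\pi^k,g^k}(x_1)\le\sum_{h=1}^H\Big(\rho_h^k\big[e_h^{\pi^k,f^k}\big]-\rho_h^k\big[e_h^{\pi^k,g^k}\big]\Big).
$$

**Step 3: Summing the errors.** Fix $h$, and let $(e_k)$ be either of the two residual sequences. If $\dim_{\rm E}(\mathcal R_h,K^{-1/2})\le d'$, apply Lemma B.4 as before. Otherwise, apply it to $\overline{\mathcal R}_h$ on $\mathcal X=\mathcal D_h$, with point masses at the $\rho_h^k$. Its hypothesis holds because $\rho[e]^2\le\rho[e^2]$. In both cases,

$$
\sum_k|\rho_h^k[e_k]|\le4\sqrt{6d'\beta K}.
$$

Adding the $2H$ bounds proves the theorem. ∎

## D Technical claims

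**Lemma D.1 (Hoeffding's lemma [Hoe63]).** *If $\eta$ has mean zero and takes values in an interval of length one, then $\mathbb E\,e^{c\eta}\le e^{c^2/8}$ for every real $c$.*
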